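\documentclass[10pt,a4paper]{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}

\title{\Large The growth types of minimal dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, up to constant factors and a linear change of time, the functions which can describe the number of $(n,\eps)$-separated orbits of a minimal homeomorphism at all small scales $\eps$. Apart from the bounded ones, these are the submultiplicative functions $a$ with $a(n)/\log n\to\infty$, and each of them occurs on a one-dimensional continuum. In particular, an unbounded linearly invariant order $[a]$ is the generalized entropy of a minimal homeomorphism of such a continuum if and only if $a(n)/\log n\to\infty$. For these orders, this answers a question of Corrêa and Lacerda about the range between bounded and linear growth. The logarithmic gap comes from a dichotomy involving uniform rigidity. Our subexponential examples are mean equicontinuous extensions of a circle rotation.
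\end{abstract}

\section{Introduction}

One of the oldest ways to measure the complexity of a dynamical system is to count the orbit segments of length $n$ which can be told apart at a given resolution. The exponential rate of this count is the topological entropy. At the other extreme, the count is bounded at every resolution exactly when the system is equicontinuous \cite{BHM}. For systems in between, one is led to ask which rates of growth are possible, and how slow they can be.

For subshifts, the theorem of Morse and Hedlund \cite{MH} says that unbounded growth is at least linear. Greenfeld, Moreira and Zelmanov \cite{GMZ} showed that, up to asymptotic equivalence, monotonicity and submultiplicativity are the only further restrictions. They also obtain minimal examples, at the price of a linear error factor. Outside of symbolic dynamics the linear bound fails. For instance, every non-negative number is the polynomial entropy of a homeomorphism of a continuum \cite{RRS}.

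To compare general systems, Correa and Pujals \cite{CP} introduced the generalized entropy, which is the supremum of the orders of growth over all resolutions. They found skew products on the two-torus for which this supremum is non-trivial but arbitrarily small. Prescribing it exactly is a different matter, in particular for minimal systems. This problem was recently taken up by Corrêa and Lacerda \cite{CL}. They point out that non-zero time maps of suspensions of infinite subshifts have generalized entropy at least $[n]$, while circle rotations have generalized entropy $[1]$. They then ask which orders strictly between $[1]$ and $[n]$ occur for minimal homeomorphisms of one-dimensional continua.

We show that a gap of Morse--Hedlund type persists for all minimal systems, and that it ends at $\log n$ instead of $n$. Above the logarithm, submultiplicativity is the only obstruction up to a linear change of time, even in dimension one (Theorem~\ref{thm:main}). For linearly invariant orders no change of time is needed, and we obtain an exact answer to the above question (Theorem~\ref{thm:entropy}). The gap is explained by two different effects, one for uniformly rigid systems and one for all others (Theorem~\ref{thm:dichotomy}).

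\subsection{Basic notation and definitions}

A \emph{system} $(X,T)$ consists of a compact metric space $(X,d)$ and a homeomorphism $T$ of $X$. It is \emph{minimal} if all orbits are dense, and \emph{equicontinuous} if the family $\{T^m\}_{m\in\Z}$ is equicontinuous. Following \cite{GM}, it is \emph{uniformly rigid} if $T^{m_j}\to\mathrm{id}$ uniformly for some sequence $m_j\to\infty$. A \emph{continuum} is a non-empty compact connected metric space.

Put $d_n(x,y)=\max_{0\le t<n}d(T^tx,T^ty)$. A set is \emph{$(n,\eps)$-separated} if any two of its points have $d_n$-distance greater than $\eps$. The largest cardinality of such a set is denoted by $S(n,\eps)$.

A \emph{growth function} is a non-decreasing map $a\colon\N\to(0,\infty)$. It is \emph{submultiplicative} if $a(n+m)\le a(n)a(m)$ for all $n,m$, and \emph{linearly invariant} if $a(2n)/a(n)$ is bounded. We write $a\preceq b$ if there is $C\in\N$ with $a(n)\le Cb(Cn)$ for all $n$. We call $a$ and $b$ \emph{equivalent}, $a\sim b$, if $a\preceq b\preceq a$. A system has \emph{growth type} $a$ if
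\[
S(\cdot,\eps)\sim a\qquad\text{for all sufficiently small }\eps>0 .
\]
This property is invariant under conjugacy.

A finer comparison is obtained by leaving time unchanged. The \emph{order} $[a]$ is the class of growth functions $b$ for which $a/b$ and $b/a$ are bounded, and $[a]\le[b]$ means that $a/b$ is bounded. The \emph{generalized entropy} of \cite{CP} is $o(T)=\sup_{\eps>0}[S(\cdot,\eps)]$, taken in the Dedekind--MacNeille completion of the set of orders. Thus, $o(T)=[a]$ says that $[a]$ is the least order which dominates all $[S(\cdot,\eps)]$.

Finally, $\T=\R/\Z$. We write $\|y\|$ for the distance from $y$ to $\Z$ and $\{y\}$ for the fractional part of $y$.

\subsection{Main results}

Equicontinuous systems have bounded growth type. Our first result lists all other possibilities in the minimal case.

\begin{theorem}[Growth types of minimal systems]\label{thm:main}
For an unbounded growth function $a$, the following are equivalent:
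\begin{itemize}
\item[(i)] Some minimal system has growth type $a$.
\item[(ii)] Some minimal homeomorphism of a one-dimensional continuum has growth type $a$.
\item[(iii)] The function $a$ is equivalent to a submultiplicative growth function, and $a(n)/\log n\to\infty$.
\end{itemize}
If these hold and $n^{-1}\log a(n)\to0$, then the system in (ii) can be chosen to be a uniquely ergodic, mean equicontinuous, almost one-to-one extension of a circle rotation.
\end{theorem}

In terms of generalized entropy, we obtain the following statement.

\begin{theorem}[Generalized entropy in dimension one]\label{thm:entropy}
Let $a$ be an unbounded growth function.
\begin{itemize}
\item[(a)] If $o(T)=[a]$ for some minimal system $(X,T)$, then $a(n)/\log n\to\infty$.
\item[(b)] If $a$ is linearly invariant and $a(n)/\log n\to\infty$, then $o(T)=[a]$ for some minimal homeomorphism $T$ of a one-dimensional continuum.
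\end{itemize}
\end{theorem}

For example, $[n^s]$ occurs for every $s>0$, and so does $[\log n\cdot\log\log n]$. For $s>0$, the order $[(\log n)^s]$ occurs if and only if $s>1$.

Let us be precise about what is not claimed. Functions which are not linearly invariant are realized only up to equivalence. Also, we do not classify those values of $o(T)$ which lie in the completion without being the order of a function.

The necessity of the logarithmic bound is a consequence of the next result, which applies whether or not the system has a growth type.

\begin{theorem}[Growth and uniform rigidity]\label{thm:dichotomy}
Let $(X,T)$ be minimal.
\begin{itemize}
\item[(a)] If $(X,T)$ is not uniformly rigid, then $S(n,\eps)/\log n\to\infty$ for all small $\eps>0$.
\item[(b)] If $(X,T)$ is uniformly rigid but not equicontinuous, then for every $\eps>0$ there is $\eta>0$ with $S(n,\eta)/S(n,\eps)\to\infty$.
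\end{itemize}
\end{theorem}

The logarithm in (a) is optimal, see Remark~\ref{rem:sharp}. We prove Theorem~\ref{thm:dichotomy} in Section~\ref{sec:gap} and construct the examples in Section~\ref{sec:construction}. The two parts are combined in Section~\ref{sec:conclusions}.

\section{Some preliminaries on orders of growth}

We need two elementary facts. The first is the usual comparison between separated sets and open covers.

\begin{lemma}\label{lem:submult}
If $(X,T)$ has growth type $a$, then $a$ is equivalent to a submultiplicative growth function. Every system of positive topological entropy has growth type $e^n$.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be a finite open cover by sets of diameter at most $\eps$. Choose $\eps'\le\eps$ such that each closed $\eps'$-ball lies in a member of $\mathcal U$. Let $c(n)$ be the least cardinality of a subcover of $\bigvee_{t=0}^{n-1}T^{-t}\mathcal U$. Then $c$ is a submultiplicative growth function and
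\[
S(n,\eps)\le c(n)\le S(n,\eps').
\]
This gives the first claim. For the second, note that $e^{hn}\le c(n)\le c(1)^n$, where $h$ is the entropy of $\mathcal U$, and that $h>0$ if $\eps$ is small.
\end{proof}

The second fact relates generalized entropy to growth types.

\begin{lemma}\label{lem:attained}
We have $o(T)=[a]$ if and only if $[S(\cdot,\eps)]=[a]$ for all small $\eps$. In this case, $(X,T)$ has growth type $a$. Conversely, if $(X,T)$ has a linearly invariant growth type $a$, then $o(T)=[a]$.
\end{lemma}

\begin{proof}
Assume $o(T)=[a]$ and put $S_j=S(\cdot,1/j)$. Choose $c_j>0$ with $c_jS_j\le2^{-j}a$. The growth function $b=\sum_jc_jS_j$ satisfies $[b]\ge[S_j]$ for all $j$, so $b\ge ca$ for some $c>0$. If $2^{-J}\le c/2$, then
\[
(c_1+\dots+c_J)S_J\ \ge\ b-2^{-J}a\ \ge\ ca/2 .
\]
Hence $[S(\cdot,\eps)]=[a]$ for $\eps\le1/J$. The reverse implication and the second claim are clear. The last claim holds because $b\sim a$ implies $[b]=[a]$ when $a$ is linearly invariant.
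\end{proof}

\section{The logarithmic gap}\label{sec:gap}

In this section, $(X,T)$ is minimal. Both parts of Theorem~\ref{thm:dichotomy} rest on the function
\[
D(m)=\sup_{x\in X}d(T^mx,x)\qquad(m\in\Z).
\]
The uniform distance between $T^m$ and $T^{m'}$ is $D(m-m')$. This is a translation invariant pseudometric on $\Z$, and uniform rigidity means $\inf_{m\ne0}D(m)=0$. The next lemma says that $D$ can be read off from any long orbit segment.

\begin{lemma}\label{lem:dini}
For all $m,m'\in\Z$, we have $d_n(T^mx,T^{m'}x)\to D(m-m')$ as $n\to\infty$, uniformly in $x$.
\end{lemma}

\begin{proof}
The left-hand side is continuous in $x$ and non-decreasing in $n$. It converges pointwise to $D(m-m')$ since all forward orbits are dense. Now apply Dini's theorem.
\end{proof}

\subsection{Logarithmic growth implies uniform rigidity}

We apply the pigeonhole principle to the powers of $T$. This is in the spirit of Salem's argument that very thin subsets of the circle are Dirichlet sets, see \cite{Kahane}. Minimality lets us test the powers on fewer points than one would expect, which gains an unbounded factor.

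\begin{proof}[Proof of Theorem~\ref{thm:dichotomy} (a)]
Let $\eps>0$ be such that $D(m)>4\eps$ for all $m\neq0$, and fix $L\in\N$. By Lemma~\ref{lem:dini}, for large $n$ the points $x,Tx,\dots,T^{L-1}x$ are $(n,\eps)$-separated for every $x$. For such $n$, let $Z\subseteq X$ be maximal with the property that the $L|Z|$ points $T^jz$ ($z\in Z$, $0\le j<L$) have mutual $d_n$-distances greater than $\eps$. Then $|Z|\le S(n,\eps)/L$.

Let $y\in X$. By maximality, there are $z\in Z$ and $0\le i,j<L$ with $d_n(T^{i-L}y,T^jz)\le\eps$. Setting $u=j+L-i$, we get
\begin{equation}\label{eq:shadow}
d_{n-L}(y,T^uz)\le\eps\qquad\text{and}\qquad 0\le u<2L .
\end{equation}

Let $E$ be a maximal $(2L,\eps)$-separated set. For $0\le m<n-L$, choose a map $\phi_m\colon Z\to E$ with $d_{2L}(T^mz,\phi_m(z))\le\eps$ for all $z\in Z$. If $\phi_m=\phi_{m'}$, then \eqref{eq:shadow} gives
\[
d(T^my,T^{m'}y)\le\eps+d(T^{m+u}z,T^{m'+u}z)+\eps\le4\eps
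\]
for every $y$, and hence $m=m'$. Counting maps from $Z$ to $E$, we obtain
\[
n-L\le S(2L,\eps)^{S(n,\eps)/L}.
\]
Suppose that $\lambda=\liminf_nS(n,\eps)/\log n$ is finite. Taking logarithms and letting $n\to\infty$, we find $L\le\lambda\log S(2L,\eps)$ for every $L$. So $S(\cdot,\eps)$ grows exponentially, which contradicts $\lambda<\infty$.
\end{proof}

\subsection{Uniform rigidity implies dependence on the scale}

Here we use Weil's lemma: a locally compact abelian group with a dense cyclic subgroup is either compact or is the discrete group $\Z$ \cite[Theorem~2.3.2]{Rudin}.

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy} (b)]
As $T$ is not equicontinuous, it has infinite order, so $D$ defines a metric on $\Z$. The completion $G$ is an abelian group in which $\Z$ is dense. By uniform rigidity, $G$ is not discrete. It is not compact either, for otherwise $\{T^m\}_{m\in\Z}$ would be totally bounded in the uniform metric and hence equicontinuous. By Weil's lemma, $G$ is not locally compact.

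Consequently, the ball $\{m\in\Z: D(m)\le\eps/4\}$ is not totally bounded. So it contains a sequence $(m_i)_{i\in\N}$ with $D(m_i-m_j)>\eta$ for $i\ne j$, where $0<\eta\le\eps/2$.

Fix $K\in\N$. By Lemma~\ref{lem:dini}, for large $n$ the points $T^{m_1}x,\dots,T^{m_K}x$ are $(n,\eta)$-separated for every $x$. They all lie within $d_n$-distance $\eps/4$ of $x$. Letting $x$ run through an $(n,\eps)$-separated set, we obtain $S(n,\eta)\ge K\,S(n,\eps)$.
\end{proof}

\begin{corollary}\label{cor:gap}
If a minimal system has an unbounded growth type $a$, then $a(n)/\log n\to\infty$.
\end{corollary}

\begin{proof}
The system is not equicontinuous. If it is not uniformly rigid, apply Theorem~\ref{thm:dichotomy} (a). Otherwise, part (b) together with $a\preceq S(\cdot,\eps)$ and $S(\cdot,\eta)\preceq a$ yields $C\in\N$ with $a(Cn)/a(n)\to\infty$. Then $a$ even grows faster than every polynomial.
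\end{proof}

\section{Extensions of a rotation with prescribed growth}\label{sec:construction}

Let $\alpha=(\sqrt5-1)/2$. The goal of this section is the following statement.

\begin{theorem}\label{thm:construction}
Let $a$ be a submultiplicative growth function with $a(n)/\log n\to\infty$ and $n^{-1}\log a(n)\to0$. Then there is a minimal system $(X,T)$ of growth type $a$ such that $X$ is a one-dimensional continuum. Moreover, $(X,T)$ has a factor map onto the rotation by $\alpha$ whose fibres are singletons over a residual set of full Lebesgue measure.
\end{theorem}

We obtain $X$ by sampling a discontinuous function $F\colon\T\to\R$ along the rotation. This is the usual semicocycle description of almost one-to-one extensions, see \cite{DD}. Let us outline how $F$ is chosen.

Orbit segments are produced by slow trains of positive and negative pulses. To make these recur, we switch between them by ever slower oscillations. Each oscillation contributes a phase, and thus a factor $1/\eps$, to the count. If these factors accumulated, there would be no growth type. We prevent this by interleaving the pulses with harmonics which reveal the point of $\T$ so precisely that all but boundedly many phases are determined by it. Only $O(\log n)$ of these harmonics can be distinguished in time $n$. This is where the assumption $a(n)/\log n\to\infty$ enters.

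\subsection{Two combinatorial ingredients}

\begin{lemma}\label{lem:arcs}
Let $n_1,\dots,n_p\in\N$ and let $J_1,\dots,J_p\subsetneq\T$ be closed arcs of positive length with $|J_i|\,n_{i+1}\ge2n_i$ for $i<p$. Then $\{\theta\in\T: n_i\theta\in J_i\text{ for all }i\}$ has non-empty interior.
\end{lemma}

\begin{proof}
Each component of $\{\theta:n_i\theta\in J_i\}$ has length $|J_i|/n_i\ge2/n_{i+1}$. Hence it contains a component of $\{\theta:n_{i+1}\theta\in J_{i+1}\}$.
\end{proof}

The next lemma is a shift-invariant version of the Gilbert--Varshamov bound.

\begin{lemma}\label{lem:code}
Let $v\in\N$ and $K\ge v$ with $2Ke^{-v/24}<1$. There is a shift-invariant set $\Omega\subseteq\{-1,1\}^\Z$ of $v$-periodic sequences with $K\le|\Omega|\le2K$, any two of which differ in at least $v/12$ places per period.
\end{lemma}

\begin{proof}
Call two $v$-periodic sequences close if they differ in fewer than $v/12$ places per period. Let $\omega$ be a uniformly random $v$-periodic sequence. By Hoeffding's inequality, $\omega$ is close to a given sequence with probability at most $e^{-v/24}$. The same bound holds for the event that $\omega$ is close to its shift by a given $j\not\equiv0\bmod v$, since $\Z/v\Z$ contains at least $v/3$ disjoint pairs $\{i,i+j\}$.

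Start with $\Omega=\emptyset$. As long as $|\Omega|<K$, the inequality $(K+v)e^{-v/24}<1$ provides a sequence which is close neither to a member of $\Omega$ nor to one of its own non-trivial shifts. Add its $v$ shifts to $\Omega$. The process ends with $K\le|\Omega|<K+v$.
\end{proof}

\subsection{The construction}

\paragraph{Scales.}
Put $A_\ell=a(2^\ell)$ and $v_\ell=\lceil50\log A_\ell\rceil$. By assumption, $A_\ell/\ell\to\infty$, $v_\ell2^{-\ell}\to0$, and
\begin{equation}\label{eq:submult}
\log A_\ell\le2^{\ell-i}\log A_i\qquad(\ell\ge i).
\end{equation}
Let $\cL$ be the infinite set of all $\ell\ge1$ with $\lfloor\log_2A_\ell\rfloor>\lfloor\log_2A_{\ell-1}\rfloor$. For $i\ge\min\cL$, we have
\begin{equation}\label{eq:geometric}
\sum_{\ell\in\cL,\ \ell\le i}A_\ell\le4A_i
\qquad\text{and}\qquad
\max_{\ell\in\cL,\ \ell\le i}A_\ell\ge A_i/2 .
\end{equation}
Let $q_1=1,q_2=2,q_3=3,q_4=5,\dots$ be the Fibonacci numbers. We only use that $q_{\nu+1}\le2q_\nu$ and $\|q_\nu\alpha\|\le(2/3)^{\nu-1}$.

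\paragraph{Pulses and switches.}
Set $\Lambda(y)=\min\{1,4\|y\|\}$. For $\omega\in\{-1,1\}^\Z$, define
\[
P_\omega(y)=\omega_{\lfloor y\rfloor}\Lambda(y)\qquad(y\in\R).
\]
This function is $4$-Lipschitz and equals $\omega_p$ on $[p+\frac14,p+\frac34]$.

Put $\delta=1/100$. Let $\psi\colon\T\to[0,1]$ be $1$ for $\|y\|\le\delta$ and $0$ for $\|y\|\ge2\delta$. Let $\chi\colon\T\to[0,1]$ be $0$ for $\|y\|\le2\delta$ and $1$ for $\|y\|\ge3\delta$. Both are interpolated linearly, so they are $\delta^{-1}$-Lipschitz and $\chi\psi=0$.

We will choose integers $s_j$ and Lipschitz functions $f_j\colon\T\to[-2,2]$, and put
\[
w_k(\theta)=\prod_{j=1}^k\chi(s_j\theta),\qquad
F_k(\theta)=\sum_{j=1}^kw_{j-1}(\theta)\,\psi(s_j\theta)\,f_j(\theta).
\]
At each $\theta$, at most one of the coefficients $w_{j-1}(\theta)\psi(s_j\theta)$ is non-zero. Hence the pointwise limit $F=\lim_kF_k$ exists and $|F|\le2$.

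We take $f_1=f_2=f_3=0$. The sequence $f_4,f_5,\dots$ lists, one family after the other, the members of non-empty finite families $\cG_1,\cG_2,\dots$ defined below. In particular, members of $\cG_k$ have index at least $k+3$.

\paragraph{The induction.}
Start with $Q_0=s_0=1$ and $\ell_0=0$. In step $k\ge1$, make the following choices in the given order. They are possible by the assumptions on $a$ and the density of $\{m\alpha:m\ge m_0\}$ in $\T$ for every $m_0$.

\begin{itemize}
\item[(C1)] Choose a Fibonacci number $Q_k=q_{I_k}$ which exceeds $Q_{k-1}$, $s_{k-1}$ and $A_{\ell_{k-1}}$, as well as the Lipschitz constants of $F_{k-1}$, $w_{k-1}$ and all members of $\cG_1,\dots,\cG_{k-2}$. Put
\[
B_k=2I_k+2,\qquad M_k=Q_kB_k .
\]
Choose $L_k\ge k$ such that any $L_k$ consecutive points of an orbit of the rotation come within $1/(100Q_k)$ of every point of $\T$.

\item[(C2)] Choose an integer $r_k\ge4Q_k$ such that $\gamma_k=B_k\{r_k\alpha\}$ satisfies $\gamma_k\le1/(4L_k)$, and $2^i\gamma_k\le1$ for each of the finitely many $i$ with $A_i<M_k^2$. Put $H_k=\lceil2B_k/\gamma_k\rceil$.

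\item[(C3)] Choose $\ell_k\in\cL$ with $\ell_k>\ell_{k-1}$ such that all $\ell\ge\ell_k$ satisfy
\[
A_\ell\ge\max\{M_k^2,\ v_\ell^2,\ \ell Q_k\}
\qquad\text{and}\qquad
v_\ell(H_k+1)\le2^\ell .
\]

\item[(C4)] If $k\ge2$, define $\cG_\kappa$ for $\kappa=k-1$ as follows. For each $\ell\in\cL$ with $\ell_\kappa\le\ell<\ell_{\kappa+1}$, choose an integer $m_\ell\ge200s_\kappa$ with
\[
2^{-\ell-10}<\{m_\ell\alpha\}<2^{-\ell-9},
\]
and put $\beta_\ell=v_\ell\{m_\ell\alpha\}$. Let $\Omega_\ell$ be given by Lemma~\ref{lem:code} for $v=v_\ell$ and $K=A_\ell/M_\kappa$. The lemma applies by (C3). For $\omega\in\Omega_\ell$, consider the $B_\kappa$ functions
\[
h_0=2,\quad h_1(\theta)=P_\omega(v_\ell m_\ell\theta),\quad
h_{2\nu}(\theta)=\cos2\pi q_\nu\theta,\quad h_{2\nu+1}(\theta)=\sin2\pi q_\nu\theta,
\]
where $1\le\nu\le I_\kappa$. Reading their indices modulo $B_\kappa$, set
\begin{equation}\label{eq:signal}
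f_{\ell,\omega}(\theta)=\Lambda(B_\kappa r_\kappa\theta)\,h_{\lfloor B_\kappa r_\kappa\theta\rfloor}(\theta).
\end{equation}
This is a Lipschitz function on $\T$. The family $\cG_\kappa$ consists of all these $f_{\ell,\omega}$.

\item[(C5)] Choose an integer $s_k\ge16B_kr_k$ such that $s_k\ge32v_\ell m_\ell$ for all $m_\ell$ chosen so far, and
\[
\|s_k\alpha\|\le\delta\,2^{-\ell_k-k-11}.
\]
\end{itemize}

Note that $s_k\ge256Q_k>200s_{k-1}$, and that $\gamma_k\to0$ and $\beta_\ell\to0$. When $\theta$ moves by $\alpha$, the argument $B_\kappa r_\kappa\theta$ in \eqref{eq:signal} moves by $\gamma_\kappa$ modulo $B_\kappa$, and the argument of $P_\omega$ moves by $\beta_\ell$ modulo $v_\ell$.

\paragraph{The system.}
Let $U=\{\theta:\|s_j\theta\|<2\delta\text{ for some }j\}$. This set is open and dense. Near each of its points, $F$ agrees with some $F_k$, so $F$ is continuous there. Put $\Theta=\bigcap_{t\in\Z}(U-t\alpha)$, and let $X$ be the closure of
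\[
\big\{\big(\theta,(F(\theta+t\alpha))_{t\in\Z}\big):\theta\in\Theta\big\}
\]
in $\T\times[-2,2]^\Z$. We use the metric $\max\{\|\theta-\theta'\|,\sup_t2^{-|t|}|x_t-x'_t|\}$. The map $T$ acts by the rotation on the first factor and by the shift on the second.

The projection $X\to\T$ is a factor map. Its fibres over the residual set $\Theta$ are singletons, and their union is dense in $X$. A non-empty closed invariant subset of $X$ projects onto $\T$ and thus contains all these fibres. Hence $(X,T)$ is minimal.

Write $F=F_k+w_kR_k$, where
\[
R_k=\sum_{j>k}c_jf_j,\qquad c_j(\theta)=\psi(s_j\theta)\prod_{k<j'<j}\chi(s_{j'}\theta).
\]
Over a limited time, the remainder $R_k$ shows essentially only one of the functions $f_j$.

\begin{lemma}\label{lem:tail}
For all $k\in\N$ and $\theta\in\T$, there are $j>k$ and $c\in[0,1]$ with
\[
|R_k(\theta+t\alpha)-cf_j(\theta+t\alpha)|\le2^{-k}\qquad(|t|\le2^{\ell_{k+1}}).
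\]
\end{lemma}

\begin{proof}
Choose $j>k$ such that $c_{j'}(\theta)=0$ for all $j'\ne j$, and put $c=c_j(\theta)$. By (C5), each coefficient changes by at most $\delta^{-1}|t|\sum_{j'>k}\|s_{j'}\alpha\|\le2^{-k-11}$ between $\theta$ and $\theta+t\alpha$. At most two coefficients are non-zero at one of these two points, and all $f_{j'}$ are bounded by $2$.
\end{proof}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
We have $a\preceq S(\cdot,1/2)$.
\end{proposition}

\begin{proof}
Let $\ell\in\cL$ with $\ell_k\le\ell<\ell_{k+1}$ for some $k\ge1$. By \eqref{eq:geometric}, it suffices to show
\begin{equation}\label{eq:lower}
S(2^{\ell+10},1/2)\ge M_k|\Omega_\ell|,
\end{equation}
since the right-hand side is at least $A_\ell$. We drop the index $k$ from $Q,B,r,\gamma,L,H$ and the index $\ell$ from $v,m,\beta$.

\emph{Sampling times.} For $0\le p<v$, put $t_p=\lceil(p+\frac14)/\beta\rceil$ and $W_p=[t_p,t_p+H]\cap\Z$. By (C3), we have $\beta(H+1)\le1/4$. So every $t\in W_p$ satisfies $t\beta\in[p+\frac14,p+\frac12]$, and in particular $0\le t<v/\beta<2^{\ell+10}$.

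By averaging over $y\in\T$, we find $y$ such that $\|y+t_ps_k\alpha\|\ge4\delta$ for all but at most $8\delta v<v/12$ indices $p$. We call $p$ \emph{good} if this inequality holds.

\emph{Test points.} Consider triples $(g,b,\omega)$ with integers $0\le g<Q$, $0\le b<B$ and $\omega\in\Omega_\ell$. Let $j>k$ be the index of $f_{\ell,\omega}$. Choose $\theta\in\Theta$ with
\begin{gather*}
\Big\|\theta-\frac gQ\Big\|\le\frac1{4Q},\qquad
\Big\|r\theta-\frac bB\Big\|\le\frac1{16B},\qquad
\|s_k\theta-y\|\le\frac\delta2,\qquad
\{m\theta\}\le\frac1{16v},\\
\Big\|s_{j'}\theta-\frac12\Big\|\le\frac\delta2\quad(k<j'<j),\qquad
\|s_j\theta\|\le\frac\delta2 .
\end{gather*}
This is possible by Lemma~\ref{lem:arcs}, applied to $1,r,s_k,m,s_{k+1},\dots,s_j$.

Let $p$ be good, $t\in W_p$ and $x=\theta+t\alpha$. By (C3) and (C5), we have $H\|s_k\alpha\|\le\delta/2$ and $t\|s_{j'}\alpha\|\le\delta/2$ for $j'>k$. Hence $\chi(s_{j'}x)=1$ for $k\le j'<j$, and $\psi(s_jx)=1$. Further, $vmx\in[p+\frac14,p+\frac34]$ modulo $v$. We conclude that
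\begin{equation}\label{eq:visible}
h_1(x)=\omega_p,\qquad\text{and}\qquad F(x)=f_{\ell,\omega}(x)\ \text{ if }w_{k-1}(x)=1 .
\end{equation}

\emph{Separation.} Let $\theta,\theta'$ belong to distinct triples $(g,b,\omega)$ and $(g',b',\omega')$. Put $\tau=\theta'-\theta$, and write $h_e$ and $h'_e$ for the functions associated with $\omega$ and $\omega'$. Fix a good index $p$. If $\omega\ne\omega'$, choose it with $\omega_p\ne\omega'_p$, which is possible by the choice of $\Omega_\ell$.

For each $j<k$, there is an arc of length $1/3$ at distance at least $4\delta$ from both $0$ and $-s_j\tau$. Lemma~\ref{lem:arcs} therefore gives $z\in\T$ with $\|s_jz\|\ge4\delta$ and $\|s_j(z+\tau)\|\ge4\delta$ for all $1\le j<k$. Since $s_{k-1}<Q$, we have $w_{k-1}=1$ within distance $1/(100Q)$ of $z$ and of $z+\tau$.

Let $0\le e<B$. As $H\gamma\ge2B$ and $\gamma\le1/(4L)$, there are $L$ consecutive times $t\in W_p$ with $Br(\theta+t\alpha)\in e+[\frac38,\frac58]$ modulo $B$. At these times, $Br(\theta'+t\alpha)\in e+b'-b+[\frac14,\frac34]$ modulo $B$. At one of them, the point $x=\theta+t\alpha$ lies within $1/(100Q)$ of $z$. By \eqref{eq:signal} and \eqref{eq:visible},
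\[
F(\theta+t\alpha)=h_e(x),\qquad F(\theta'+t\alpha)=h'_{e+b'-b}(x+\tau).
\]
It remains to choose $e$ such that these values differ by more than $1/2$.

If $b\ne b'$, take $e=0$. Then the first value is $2$ and the second is at most $1$. If $b=b'$ and $\omega\ne\omega'$, take $e=1$. Then the values are $\omega_p$ and $-\omega_p$.

In the remaining case, $b=b'$ and $g\ne g'$, so $\|\tau\|\ge1/(2Q)$. Let $\nu\le I_k$ be minimal with $q_\nu\|\tau\|\ge1/4$. Then $q_\nu\|\tau\|\le1/2$, and hence $\|q_\nu\tau\|\ge1/4$. Thus $|h_e(z)-h_e(z+\tau)|\ge1$ for $e=2\nu$ or for $e=2\nu+1$. Replacing $z$ by $x$ changes this difference by at most $4\pi/100$. This proves \eqref{eq:lower}.
\end{proof}

\subsection{The upper bound}

\begin{proposition}\label{prop:upper}
For every $\eps>0$, we have $S(\cdot,\eps)\preceq a$.
\end{proposition}

\begin{proof}
An \emph{$n$-window} of a function $f$ on $\T$ is a vector $(f(\theta+t\alpha))_{0\le t<n}$ with $\theta\in\T$. We compare windows in the maximum norm. Below, the constants in $\lesssim$ depend only on $\eps$, and those in $O(\eps)$ are absolute. To \emph{fix} a quantity up to $\eta$ means to specify an interval containing it, taken from a partition of its range into intervals of length at most $\eta$.

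We claim that for large $i$ and $n=2^i$, the $n$-windows of $F$ can be covered by $\lesssim A_i$ sets of diameter $O(\eps)$. As $\eps$ is arbitrary, this proves the proposition. Indeed, let $u\in\N$ satisfy $2^{2-u}\le\eps$. Two points of $X$ have $d_n$-distance at most $\eps$ if their $\T$-coordinates and their coordinates in $[-u,n+u)$ are $\eps$-close, and the latter coordinates form a limit of $(n+2u)$-windows of $F$.

Let $\ell_k\le i<\ell_{k+1}$, where $i$ is so large that $k\ge3$ and $2^{-k}\le\eps$. By Lemma~\ref{lem:tail}, it suffices to cover the $n$-windows of
\[
F_k+c\,w_kf\qquad(c\in[0,1],\ f\in\cG_\kappa,\ \kappa\in\N).
\]
We first fix $c$, $s_{k-1}\theta$ and $s_k\theta$ up to $\eps$, which amounts to $\lesssim1$ choices. The functions $F_{k-2}$, $w_{k-2}$, $f_{k-1}$ and $f_k$ are $Q_{k-1}$-Lipschitz by (C1). Hence the windows of $F_k$ and $w_k$ are determined up to $O(\eps)$ as soon as $\theta$ is also fixed up to $\eps/Q_{k-1}$, or more finely.

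Next, we count the windows of the functions $h_1$. Since $\Omega_\ell$ is shift-invariant, they have the form $(P_\omega(y+t\beta_\ell))_{0\le t<n}$ with $\omega\in\Omega_\ell$ and $y\in[0,1)$.
\begin{itemize}
\item[(P1)] For a single $\ell$, they are determined up to $O(\eps)$ by $\lesssim|\Omega_\ell|$ choices.
\item[(P2)] For all $\ell>i$ together, they are determined up to $O(\eps)$ by $\lesssim A_i^{1/2}$ choices.
\end{itemize}
Here, (P1) is clear. For (P2), note that \eqref{eq:submult} gives
\[
n\beta_\ell\le51\cdot2^{i-\ell-9}\log A_\ell\le J,\qquad\text{where }J=\tfrac1{10}\log A_i .
\]
So it suffices to fix $y$ and $n\beta_\ell$ up to $\eps$ and to specify at most $J+2$ signs. This gives $\lesssim(J+1)2^J\lesssim A_i^{1/2}$ choices.

We now distinguish three cases according to the family $\cG_\kappa$ which contains $f$.

\emph{Case 1: $\kappa\le k-2$.} By \eqref{eq:geometric}, there are at most $8A_{\ell_{k-1}}\le8Q_k$ such functions $f$, and all of them are $Q_k$-Lipschitz. We specify $f$ and fix $\theta$ up to $\eps/Q_k$. This gives $\lesssim Q_k^2\le A_i$ choices.

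\emph{Case 2: $\kappa\ge k-1$ and $M_\kappa^2\le A_i$.} Since $M_{k+2}>A_{\ell_{k+1}}\ge A_i$, there are at most three such $\kappa$. We fix $\theta$ up to $\eps/Q_\kappa$ and $r_\kappa\theta$ up to $\eps/B_\kappa$, which amounts to $\lesssim M_\kappa$ choices. By \eqref{eq:signal}, it only remains to determine the window of $h_1$. Using (P1), (P2) and \eqref{eq:geometric}, the total number of choices is
\[
\lesssim M_\kappa\Big(\sum_{\ell\in\cL,\ \ell\le i}\frac{2A_\ell}{M_\kappa}+A_i^{1/2}\Big)\le9A_i .
\]

\emph{Case 3: $M_\kappa^2>A_i$.} We treat all these $\kappa$ at once. By (C3), we have $\kappa\ge k+1$, so $f=f_{\ell,\omega}$ with $\ell>i$. By (C2), we have $n\gamma_\kappa\le1$. Hence a window of $f$ involves at most two consecutive functions $h_e,h_{e+1}$. It depends in a Lipschitz way, with an absolute constant, on their windows and on the numbers $\{B_\kappa r_\kappa\theta\}$ and $n\gamma_\kappa$ in $[0,1]$. We fix these two numbers up to $\eps$.

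The windows of $h_{2\nu}$ and $h_{2\nu+1}$ have the form $(\cos2\pi(\varphi+tq_\nu\alpha))_{0\le t<n}$ with $\varphi\in\T$. For given $\nu$, they require $\lesssim1$ choices. If $n\|q_\nu\alpha\|\le\eps$, they are $O(\eps)$-close to constant vectors, and this applies to all but $\lesssim i$ values of $\nu$. The indices $\nu$ of two consecutive harmonics differ by at most one. So the pairs $(h_e,h_{e+1})$ which do not contain $h_1$ require $\lesssim i$ choices altogether. The pairs $(h_0,h_1)$ and $(h_1,h_2)$ require $\lesssim A_i^{1/2}$ choices by (P2).

Finally, we fix $\theta$ up to $\eps/Q_{k-1}$. By (C3), the total number of choices is $\lesssim Q_{k-1}(i+A_i^{1/2})\le2A_i$.
\end{proof}

\subsection{The topology of the phase space}

\begin{proposition}\label{prop:connected}
The space $X$ is connected.
\end{proposition}

\begin{proof}
The sets $X_k=\{(\theta,(F_k(\theta+t\alpha))_{t\in\Z}):\theta\in\T\}$ are circles. It suffices to show that they converge to $X$ in the Hausdorff metric. Since $F_k\to F$ pointwise and $X$ is compact, we have $\sup_{x\in X}d(x,X_k)\to0$.

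Conversely, given $\theta\in\T$, choose $\theta'\in\Theta$ with $\|\theta'-\theta\|\le1/s_{k+1}$ and $\|s_{k+1}\theta'-2\delta\|\le\delta2^{-k}$. Let $|t|\le k$. By (C5), both $\chi$ and $\psi$ are at most $2^{1-k}$ at $s_{k+1}(\theta'+t\alpha)$. Therefore $|R_k(\theta'+t\alpha)|\le2^{2-k}$, and
\[
|F(\theta'+t\alpha)-F_k(\theta+t\alpha)|\le2^{2-k}+\frac{Q_{k+1}}{s_{k+1}}\le2^{2-k}+\frac1{B_{k+1}} .
\]
It follows that $\sup_{x\in X_k}d(x,X)\to0$.
\end{proof}

For the dimension, we use three standard facts on separable metric spaces, see \cite{Engelking}. A countable union of closed sets of dimension at most one has dimension at most one. So does the limit of an inverse sequence of compact spaces of dimension at most one. By Hurewicz's theorem, so does a compact space which maps continuously to a zero-dimensional space with fibres of dimension at most one.

\begin{proposition}\label{prop:dimension}
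We have $\dim X\le1$.
\end{proposition}

\begin{proof}
It suffices to consider the projection $X'$ of $X$ to $\T\times\R^{\{-N,\dots,N\}}$ for fixed $N$. For a function $f$ on $\T$, write $f[\theta]=(f(\theta+t\alpha))_{|t|\le N}$. Over the open dense set $\bigcap_{|t|\le N}(U-t\alpha)$, the space $X'$ is the graph of the continuous map $\theta\mapsto F[\theta]$, and hence a countable union of arcs. The complement of this open set is compact and has dimension at most zero. So it remains to show that each fibre of $X'\to\T$ has dimension at most one.

Let $Y_\theta$ be the set of vectors $c\,h[\theta]$, where $|c|\le2$ and $h$ is one of the functions $1$, $\cos2\pi q_\nu(\cdot)$ and $\sin2\pi q_\nu(\cdot)$ with $\nu\in\N$. This is a countable union of segments. Since $\|q_\nu\alpha\|\to0$, every limit of such vectors along which $\nu\to\infty$ is a constant vector. Hence $Y=\{(\theta,y):y\in Y_\theta\}$ is compact.

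Let $f=f_{\ell,\omega}\in\cG_\kappa$. If the index in \eqref{eq:signal} is the same at all points $\theta+t\alpha$ with $|t|\le N$, then $f[\theta]$ is within $8N\gamma_\kappa$ of $c\,h_e[\theta]$ for some $e$ and some $c\in[0,1]$. Otherwise, it is within $16N\gamma_\kappa$ of $0$. Further, $h_1[\theta]$ is within $4N\beta_\ell$ of a constant vector. As all families are finite and $\gamma_\kappa,\beta_\ell\to0$, the distance from $f_j[\theta]$ to $Y_\theta$ tends to $0$ as $j\to\infty$, uniformly in $\theta$. By Lemma~\ref{lem:tail}, there are $\eta_k\to0$ with $\operatorname{dist}(R_k[\theta],Y_\theta)\le\eta_k$ for all $\theta$.

Now let $(\theta,x)\in X'$. The functions $F_k$ and $w_k$ are continuous and $Y$ is compact. So for each $k$ we can write
\[
x=F_k[\theta]+w_k[\theta]\cdot y_k\qquad\text{with}\quad\operatorname{dist}(y_k,Y_\theta)\le\eta_k,
\]
where the product is taken coordinatewise. Let $w$ be the pointwise limit of the decreasing sequence $(w_k)$. Passing to a subsequence, we obtain $x\in F[\theta]+w[\theta]\cdot Y_\theta$. Thus the fibre over $\theta$ is contained in a countable union of segments.
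\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:construction}]
The minimal system $(X,T)$ has growth type $a$ by Propositions~\ref{prop:lower} and~\ref{prop:upper}. By Propositions~\ref{prop:connected} and~\ref{prop:dimension}, the infinite space $X$ is a one-dimensional continuum. As the integers $s_j$ are distinct, Weyl's theorem \cite[Chapter~1, Theorem~4.1]{KN} shows that $(s_j\theta)_{j\in\N}$ is equidistributed for almost every $\theta$. Hence $U$, and with it $\Theta$, has full measure.
\end{proof}

\section{Proofs of the main results and conclusions}\label{sec:conclusions}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Clearly, (ii) implies (i). By Lemma~\ref{lem:submult} and Corollary~\ref{cor:gap}, (i) implies (iii).

Assume (iii). All conditions involved are invariant under equivalence, so we may take $a$ to be submultiplicative. Then $n^{-1}\log a(n)$ converges.

If the limit is $0$, Theorem~\ref{thm:construction} gives (ii). The factor map onto the rotation is one-to-one over a set of full measure. So the system is uniquely ergodic and the factor map is a measure-theoretic isomorphism. An extension of an equicontinuous system with this property is mean equicontinuous, see \cite[Theorem~2.1]{DG} or \cite[Theorem~1.1]{FGL}.

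If the limit is positive, then $a\sim e^n$. Take a minimal subshift of positive entropy \cite{HK}. Its suspension is a one-dimensional continuum carrying a minimal flow. The time-$t$ map of a minimal flow is minimal for a residual set of $t$, see for instance \cite{Fayad}. Its entropy is $|t|$ times that of the time-one map \cite{Bowen}, and hence positive for $t\neq0$. Now Lemma~\ref{lem:submult} gives (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:entropy}]
Part (a) follows from Lemma~\ref{lem:attained} and Corollary~\ref{cor:gap}. For (b), we may assume $a\ge1$ and $a(2n)\le Ca(n)$. Then $a(n+m)\le Ca(n)a(m)$, so $Ca$ is submultiplicative. Theorem~\ref{thm:main} provides a minimal homeomorphism $T$ of a one-dimensional continuum with growth type $a$, and Lemma~\ref{lem:attained} gives $o(T)=[a]$.
\end{proof}

We end with some comments on the sharpness of our results.

\begin{remark}\label{rem:sharp}\mbox{}
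\begin{itemize}
\item[(a)] The logarithm in Theorem~\ref{thm:dichotomy} (a) cannot be replaced by any $b$ with $b(n)/\log n\to\infty$. Indeed, there is a linearly invariant $a$ with $a(n)/\log n\to\infty$ and $a(n)=O(b(n))$. The system from Theorem~\ref{thm:entropy} (b) then satisfies $S(n,\eps)=O(b(n))$ for every $\eps$. By Lemma~\ref{lem:attained} and Theorem~\ref{thm:dichotomy} (b), it is not uniformly rigid.
\item[(b)] The gap is compatible with the arbitrarily slow examples of \cite{CP}. By Theorem~\ref{thm:dichotomy}, a minimal system with $[1]<o(T)\le[\log n]$ is uniformly rigid, and the supremum defining $o(T)$ is not attained.
\item[(c)] Without minimality, the gap disappears. For instance, $(x,y)\mapsto(x,y+x)$ on $(\{0\}\cup\{2^{-j}:j\in\N\})\times\T$ has generalized entropy $[\log n]$.
\end{itemize}
\end{remark}

\small
\begin{thebibliography}{GMZ24}

\bibitem[BHM00]{BHM} F.~Blanchard, B.~Host and A.~Maass. Topological complexity. \emph{Ergodic Theory Dynam. Systems} 20 (2000), 641--662.

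\bibitem[Bow71]{Bowen} R.~Bowen. Entropy for group endomorphisms and homogeneous spaces. \emph{Trans. Amer. Math. Soc.} 153 (1971), 401--414.

\bibitem[CL26]{CL} H.~Corrêa and G.~Lacerda. Minimal dynamics with polynomial and intermediate complexity. arXiv:2611.13420, 2026.

\bibitem[CP23]{CP} J.~Correa and E.~R. Pujals. Orders of growth and generalized entropy. \emph{J. Inst. Math. Jussieu} 22 (2023), 1581--1613.

\bibitem[DD02]{DD} T.~Downarowicz and F.~Durand. Factors of Toeplitz flows and other almost 1-1 extensions over group rotations. \emph{Math. Scand.} 90 (2002), 57--72.

\bibitem[DG16]{DG} T.~Downarowicz and E.~Glasner. Isomorphic extensions and applications. \emph{Topol. Methods Nonlinear Anal.} 48 (2016), 321--338.

\bibitem[Eng78]{Engelking} R.~Engelking. \emph{Dimension Theory}. North-Holland, 1978.

\bibitem[Fay00]{Fayad} B.~Fayad. Topologically mixing and minimal but not ergodic, analytic transformation on $\T^5$. \emph{Bol. Soc. Brasil. Mat.} 31 (2000), 277--285.

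\bibitem[FGL22]{FGL} G.~Fuhrmann, M.~Gröger and D.~Lenz. The structure of mean equicontinuous group actions. \emph{Israel J. Math.} 247 (2022), 75--123.

\bibitem[GM89]{GM} S.~Glasner and D.~Maon. Rigidity in topological dynamics. \emph{Ergodic Theory Dynam. Systems} 9 (1989), 309--320.

\bibitem[GMZ24]{GMZ} B.~Greenfeld, C.~G. Moreira and E.~Zelmanov. On the complexity of subshifts and infinite words. Preprint, 2024.

\bibitem[HK67]{HK} F.~Hahn and Y.~Katznelson. On the entropy of uniquely ergodic transformations. \emph{Trans. Amer. Math. Soc.} 126 (1967), 335--360.

\bibitem[Kah70]{Kahane} J.-P. Kahane. \emph{Séries de Fourier absolument convergentes}. Springer, 1970.

\bibitem[KN74]{KN} L.~Kuipers and H.~Niederreiter. \emph{Uniform Distribution of Sequences}. Wiley, 1974.

\bibitem[MH38]{MH} M.~Morse and G.~A. Hedlund. Symbolic dynamics. \emph{Amer. J. Math.} 60 (1938), 815--866.

\bibitem[RRS24]{RRS} S.~Roth, Z.~Roth and \v{L}.~Snoha. Rigidity and flexibility of polynomial entropy. \emph{Adv. Math.} 443 (2024), 109591.

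\bibitem[Rud62]{Rudin} W.~Rudin. \emph{Fourier Analysis on Groups}. Interscience, 1962.

\end{thebibliography}

\end{document}
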